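\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TR}{\mathrm{TR}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Separating Fiberwise Periodic Point Invariants with an Involution of the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

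\begin{document}

\begin{abstract}
Williams proved a conjecture of Malkiewich and Ponto by constructing a family of maps whose fiberwise Fuller trace is non-zero although the fiberwise Reidemeister traces of its iterates vanish. We give a short proof of his theorem. Our family is the involution $(w,z)\mapsto(-w,\bar z)$ of the torus, fibered over the circle by $w^2$. Its iterates are visibly deformable to maps without fixed points, and its Fuller trace is detected by a product formula. The same argument gives examples with closed connected fibers of every dimension at least two, and a non-zero element in the kernel of the ghost map on $\pi_1\TR(\Sph)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $f$ be a self-map of a closed manifold $M$. There are two standard ways to obstruct deforming $f$ to a map without $n$-periodic points. The first uses the Reidemeister traces $R(f^k)$ for $k\mid n$. The second uses Fuller's map \cite{fuller}
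\[
\Psi^nf\colon M^{\times n}\to M^{\times n},\qquad (x_1,\dots,x_n)\mapsto (f(x_n),f(x_1),\dots,f(x_{n-1})),
\]
which commutes with cyclic permutation of the coordinates and whose fixed points correspond to those of $f^n$. The $C_n$-equivariant Reidemeister trace of $\Psi^nf$ is called the Fuller trace.

Malkiewich and Ponto \cite{mp} showed that the Fuller trace determines the traces $R(f^k)$ for $k\mid n$, and that for a single map the two obstructions vanish together. They conjectured that the second statement fails for families \cite[Conjecture 1.9]{mp}: there should be a map $f\colon E\to E$ over a base $B$ with $R_B(f)=0$ and $R_B(f^2)=0$ but with non-zero fiberwise Fuller trace $R_B(\Psi^2_Bf)^{C_2}$. Williams proved this in \cite[Theorem 1.1]{williams}. We reprove his theorem in the following explicit form, where $S^1$ is the unit circle in $\C$.

\begin{thm}\label{thm:main}
Regard $E=S^1\times S^1$ as a bundle over $B=S^1$ by $(w,z)\mapsto w^2$, and let
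\[
f(w,z)=(-w,\bar z).
\]
Then $R_B(f^k)=0$ for every $k\geq 1$, while $R_B(\Psi_B^2f)^{C_2}\neq 0$.
\end{thm}

Williams works on a trivial bundle over the circle whose fiber is a necklace of four spheres, one of which is spun as the parameter varies. He perturbs the map to isolate its periodic points, finds the framing of each resulting circle, and applies a parameterized equivariant Pontryagin--Thom theorem. The vanishing of $R_B(f^2)$ requires a null-cobordism and a connectivity estimate for twisted loop spaces. A further construction produces an example with manifold fibers.

We put the twist into the bundle instead of the map, and this allows $f$ to be a product. The factor $w\mapsto -w$ keeps the odd iterates free of fixed points, and a rotation of $z$ removes the fixed points of the even ones. The equivariant Lefschetz trace of $\Psi^2_Bf$ is the product of the traces of the two factors. To see that it is non-zero we need only two Lefschetz numbers and one winding number. The remaining inputs are textbook facts about the equivariant stable stems, and no result of \cite{williams} is used.

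Several ideas come from earlier work. Malkiewich and Ponto proposed looking in the kernel of the ghost map on higher homotopy groups. Working over the circle, and detecting the Fuller trace by the transfer of the Hopf map $\eta$ through the tom Dieck splitting, are ideas from \cite{williams}. The relation between the equivariant index of $\Psi^nf$ and the indices of iterates goes back to Dold \cite{dold83} and Komiya \cite{komiya}. The appearance of $\eta$ in the transfer of the double cover of the circle (Lemma~\ref{lem:cover}) is classical, and we include a proof. For bundles over the circle whose fiber is a single circle, the fiberwise fixed point index was computed by Gon\c calves and Koschorke \cite{gk}, and periodic points were studied by Silva and Souza \cite{ss}. The fiber in Theorem~\ref{thm:main} is a pair of circles.

\subsection{Organization}

Section 2 recalls the traces and the standard facts we use. Section 3 describes the example as a product. Section 4 proves Theorem~\ref{thm:main} and then gives examples with connected fibers. Section 5 deduces the consequence for the ghost map.

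\section{Preliminaries}

Let $Y\to B$ be a smooth bundle of closed manifolds over a closed manifold. Let a finite group $G$ act smoothly on $Y$ and trivially on $B$, and let $\phi\colon Y\to Y$ be an equivariant map over $B$. We omit $G$ from the notation when it is trivial or has been forgotten, and we omit $B$ when it is a point.

\begin{df}\label{df:traces}
Embed $Y$ equivariantly over $B$ in $B\times W$, where $W$ is an orthogonal representation. Let $r_b$ be the nearest point retraction onto the fiber $Y_b$, defined near $Y_b$. For small $\epsilon>0$ consider the formula
\begin{equation}\label{eq:index}
(b,v)\longmapsto v-\phi(r_b(v))
\end{equation}
on the set where this vector is defined and has length less than $\epsilon$. Sending all other points to the basepoint gives an equivariant map $B_+\wedge S^W\to W/\{|v|\geq\epsilon\}\cong S^W$. Its stable class
\[
L_B^G(\phi)\in\pi^0_G(B)=\colim_W\,[B_+\wedge S^W,S^W]^G_*
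\]
is the \textbf{fiberwise Lefschetz trace} of $\phi$.

Let $\Lambda^\phi_BY$ be the space of paths $\gamma$ in the fibers of $Y$ with $\phi(\gamma(1))=\gamma(0)$. The \textbf{fiberwise Reidemeister trace}
\[
R_B^G(\phi)\colon B\times\Sph\to\Sigma^\infty_{+B}\Lambda_B^\phi Y
\]
is defined by recording, along with the vector \eqref{eq:index}, the image under $r_b$ of the segment from $\phi(r_b(v))$ to $v$.
\end{df}

Both traces are independent of the choices and invariant under equivariant fiberwise homotopy; see \cite{dold74,mp}. We use three consequences of the formula.
\begin{enumerate}
\item[(T1)] If $\phi$ has no fixed points, the map is constant for small $\epsilon$. Hence $R_B(\phi)=0$ whenever $\phi$ is fiberwise homotopic to a map without fixed points.
\item[(T2)] If $\psi$ is an equivariant self-map of a closed $G$-manifold, then
\[
L_B^G(\phi\times\psi)=L^G(\psi)\cdot L_B^G(\phi).
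\]
Indeed, for the product embedding, \eqref{eq:index} is the product of the formulas for $\phi$ and $\psi$.
\item[(T3)] The map representing $L^G(\psi)$ has degree the Lefschetz number $L(\psi)$. Its restriction to $G$-fixed points is the map \eqref{eq:index} for $\psi^G$, and so has degree $L(\psi^G)$.
\end{enumerate}

\begin{df}
For a map $f\colon E\to E$ over $B$, let $\Psi_B^nf$ be Fuller's map on the $n$-fold fiber product of $E$. The \textbf{fiberwise Fuller trace} $R_B(\Psi^n_Bf)^{C_n}$ is the class $R_B^{C_n}(\Psi^n_Bf)$.
\end{df}

Forgetting paths carries the Fuller trace to $L_B^{C_n}(\Psi_B^nf)$. To show that the Fuller trace is non-zero, it is therefore enough to show that this Lefschetz trace is non-zero.

\begin{notn}
Restriction to $1\in S^1$ splits $\pi^0_G(S^1)$ as $\pi_0^G(\Sph)\oplus\pi_1^G(\Sph)$, where the first summand consists of the constant families. We write
\[
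\partial\colon \pi^0_G(S^1)\to\pi_1^G(\Sph),\qquad \partial y=y-y|_1,
\]
for the second projection. It is $\pi_0^G(\Sph)$-linear and commutes with forgetting the action.
\end{notn}

Recall that $\pi_1(\Sph)=\Z/2$ is generated by $\eta$, and that the stable class of a map $S^3\to S^2$ is its Hopf invariant modulo $2$. For $G=C_2$, let $\res\colon\pi_*^G(\Sph)\to\pi_*(\Sph)$ be the forgetful map and $\tr\colon\pi_*(\Sph)\to\pi_*^G(\Sph)$ the transfer. The following facts are standard \cite{segal,tomdieck}, \cite[Chapters IV and V]{lms}.
\begin{enumerate}
\item[(S1)] An element of $\pi_0^G(\Sph)$ is determined by its degree together with its degree on fixed points. For $\tr(1)$ these are $2$ and $0$.
\item[(S2)] (Frobenius reciprocity.) $\tr(1)\cdot x=\tr(\res x)$ for all $x\in\pi_*^G(\Sph)$.
\item[(S3)] There is a homomorphism $q\colon\pi_1^G(\Sph)\to\pi_1(\Sph)$ with $q\circ\tr=\id$.
\end{enumerate}
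Fact (S3) is part of the tom Dieck splitting, which is an isomorphism
\[
\pi_1^G(\Sigma^\infty_+Z)\cong\pi_1(\Sigma^\infty_+Z^G)\oplus\pi_1(\Sigma^\infty_+Z_{hG})
\]
natural in the $G$-complex $Z$. The transfer is the map $\pi_1(\Sph)\cong\pi_1^G(\Sigma^\infty_+G)\to\pi_1^G(\Sph)$ induced by $G\to *$. The splitting identifies this with the map of second summands induced by $EG\to BG$, which has a left inverse induced by $BG\to *$.

\section{The main construction}

In Sections 3 and 4 we take $B=S^1$ and $G=C_2$.

\begin{const}\label{const:main}
Let $X=S^1$, regarded as the connected double cover of $B$ by $w\mapsto w^2$, and let $a(w)=-w$ be its deck transformation. Let $c\colon S^1\to S^1$ be complex conjugation. The family of Theorem~\ref{thm:main} is
\[
E=X\times S^1,\qquad f=a\times c.
\]
\end{const}

\begin{rmk}
Although we will not need it, one can see by hand that the $2$-periodic points of $f$ cannot be removed. A map fiberwise homotopic to $f$ has the form $g(w,z)=(-w,\bar z e^{iu(w,z)})$ for a continuous $u\colon E\to\R$, and $g^2$ rotates the coordinate $z$ through the angle $u\circ g-u$. This angle is at most zero at a maximum of $u$ and at least zero at a minimum. Since $E$ is connected, it vanishes somewhere.
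\end{rmk}

\section{Proof of the main theorem}

\subsection{Reidemeister traces of the iterates}

\begin{lem}\label{lem:iterates}
$R_B(f^k)=0$ for every $k\geq 1$.
\end{lem}

\begin{proof}
For $k$ odd, $f^k=f$ has no fixed points because $a$ has none. For $k$ even, $f^k=\id$, and $(w,z)\mapsto(w,e^{\pi it}z)$, $0\leq t\leq1$, is a fiberwise homotopy to a map without fixed points. Apply (T1).
\end{proof}

\subsection{The Fuller trace}

The only thing we need to know about the factor $a$ is non-equivariant.

\begin{lem}\label{lem:cover}
$\partial L_B(\Psi_B^2a)=\partial L_B(\id_X)=\eta$.
\end{lem}

\begin{proof}
The finite cover $X\times_BX$ consists of two copies of $X$. The map $\Psi^2_Ba$ is the identity on the copy $\{(w,-w)\}$ and has no fixed points on the copy $\{(w,w)\}$. So \eqref{eq:index} gives $L_B(\Psi_B^2a)=L_B(\id_X)$.

Embed $X$ in $B\times\C$ by $w\mapsto(w^2,w)$. Then $L_B(\id_X)$ is represented by the map $\tau\colon B_+\wedge S^\C\to S^\C$ with $\tau(b,v)=v-w$ for $v$ near a square root $w$ of $b$. Compare it with
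\[
P\colon B_+\wedge S^\C\to S^\C,\qquad P(b,v)=v^2-b.
\]
Both maps have degree $2$ on each fiber, and $v^2-tb$ is a homotopy from a constant family to $P$. Hence $\partial[\tau]=[\tau]-[P]$, and we must show that $\tau$ and $P$ are not stably homotopic.

For both maps, $0$ is a regular value whose preimage is the circle $X$. At the point $(w^2,w)$, their derivatives in $v$ are multiplication by $1$ and by $2w$ respectively. The two normal framings of $X$ therefore differ by one full twist. Embed $B\times\C$ in $S^3$ as an open solid torus, and precompose $\tau$ and $P$ with the collapse map $S^3\to B_+\wedge S^\C$. The Hopf invariants of the resulting maps $S^3\to S^2$ are the self-linking numbers of the two framings, which differ by $\pm1$. So the maps are stably distinct.
\end{proof}

\begin{prop}\label{prop:product}
Let $\phi$ be a fiberwise self-map of a smooth bundle of closed manifolds over $B$, and suppose that $\partial L_B(\Psi^2_B\phi)=\eta$. Then $\partial L_B^G(\Psi_B^2(\phi\times c))\neq0$.
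\end{prop}

\begin{proof}
The map $\Psi^2c(z_1,z_2)=(\bar z_2,\bar z_1)$ of the torus has Lefschetz number $\det\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)=0$. On the $G$-fixed set, which is the diagonal, it is the reflection $c$, with Lefschetz number $2$. By (T3) and (S1),
\[
L^G(\Psi^2c)=2-\tr(1).
\]
Put $x=\partial L_B^G(\Psi^2_B\phi)$, so that $\res x=\eta$. Reordering coordinates identifies $\Psi_B^2(\phi\times c)$ equivariantly with $\Psi_B^2\phi\times\Psi^2c$. Thus (T2) and (S2) give
\[
\partial L_B^G(\Psi_B^2(\phi\times c))=(2-\tr(1))\,x=2x-\tr(\eta).
\]
The homomorphism $q$ of (S3) sends this element to $2q(x)-\eta=\eta\neq 0$ in $\Z/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Reidemeister traces vanish by Lemma~\ref{lem:iterates}. By Lemma~\ref{lem:cover}, Proposition~\ref{prop:product} applies to $\phi=a$. Hence $L_B^G(\Psi_B^2f)$ is non-zero, and so is the Fuller trace.
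\end{proof}

\subsection{Examples with connected fibers}

Theorem~\ref{thm:main} is now proved, with closed manifolds as fibers. To make the fibers connected we replace the $S^0$-bundle $X$ by a higher dimensional sphere bundle. Here and in Section 5 we use the comparison theorem of Malkiewich and Ponto, in its Lefschetz form.

\begin{thm}[{\cite[Theorems 1.1 and 1.7]{mp}}]\label{thm:mp}
Let $\phi$ be a fiberwise self-map of a smooth bundle of closed manifolds over $B$. Forgetting the action sends $L_B^{C_n}(\Psi^n_B\phi)$ to $L_B(\phi^n)$. For $k\mid n$, restricting to $C_{n/k}$-fixed points sends it to $L_B^{C_k}(\Psi_B^k\phi)$.
\end{thm}

\begin{cor}
For each $m\geq1$ there is a smooth bundle over $S^1$ with fiber $S^m\times S^1$, and a fiberwise involution $f_m$ of it, such that $R_B(f_m^k)=0$ for all $k\geq1$ and $R_B(\Psi_B^2f_m)^{C_2}\neq0$.
\end{cor}

\begin{proof}
Let $\mu$ be the M\"obius line bundle over $B$, and let $X_m$ be the unit sphere bundle of $\mu\oplus\R^m$, so that $X_0=X$. Let $a_m$ be the fiberwise antipodal map and put $f_m=a_m\times c$. Since $a_m$ is an involution without fixed points, the proof of Lemma~\ref{lem:iterates} applies to $f_m$.

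By Theorem~\ref{thm:mp}, $L_B(\Psi_B^2a_m)=L_B(\id_{X_m})$. The trace of the identity is the fiberwise Euler characteristic, which is a fiber homotopy invariant and satisfies inclusion--exclusion for a union of two subbundles \cite[Chapter IV, \S2]{lms}. Now $X_{m+1}$ is the union of two disk bundles, each fiber homotopy equivalent to $B$, along their common boundary $X_m$. Therefore
\[
L_B(\id_{X_{m+1}})=2-L_B(\id_{X_m}).
\]
Induction from Lemma~\ref{lem:cover} gives $\partial L_B(\id_{X_m})=\eta$ for all $m$, and Proposition~\ref{prop:product} finishes the proof.
\end{proof}

\section{The kernel of the ghost map}

Williams also obtains from his example an element in the kernel of the ghost map \cite[\S5]{williams}. Construction~\ref{const:main} yields such an element as well.

The spectrum $\TR(\Sph)$ is the homotopy limit of the fixed point spectra $\Sph^{C_n}$ along the maps that restrict to $C_{n/k}$-fixed points. These maps are split surjective by the tom Dieck splitting, so
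\[
\pi_1\TR(\Sph)=\lim_n\pi_1^{C_n}(\Sph).
\]
The ghost map $\pi_1\TR(\Sph)\to\prod_{n\geq1}\pi_1(\Sph)$ forgets the action in each coordinate.

\begin{cor}
For the map $f$ of Theorem~\ref{thm:main}, the classes $\xi_n=\partial L_B^{C_n}(\Psi_B^nf)$ form a non-zero element of the kernel of the ghost map on $\pi_1\TR(\Sph)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:mp}, the classes $\xi_n$ define an element of the limit, and its $n$th ghost coordinate is $\partial L_B(f^n)$. This is zero by Lemma~\ref{lem:iterates}. On the other hand, $\xi_2\neq0$ by Lemma~\ref{lem:cover} and Proposition~\ref{prop:product}.
\end{proof}

\begin{thebibliography}{LMS86}

\bibitem[Dol74]{dold74}
A.~Dold, \emph{The fixed point index of fibre-preserving maps}, Invent. Math. \textbf{25} (1974), 281--297.

\bibitem[Dol83]{dold83}
A.~Dold, \emph{Fixed point indices of iterated maps}, Invent. Math. \textbf{74} (1983), 419--435.

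\bibitem[Ful67]{fuller}
F.~B. Fuller, \emph{An index of fixed point type for periodic orbits}, Amer. J. Math. \textbf{89} (1967), 133--148.

\bibitem[GK09]{gk}
D.~L. Gon\c calves and U.~Koschorke, \emph{Nielsen coincidence theory of fibre-preserving maps and Dold's fixed point index}, Topol. Methods Nonlinear Anal. \textbf{33} (2009); arXiv:1305.1650.

\bibitem[Kom88]{komiya}
K.~Komiya, \emph{Fixed point indices of equivariant maps and M\"obius inversions}, Invent. Math. \textbf{91} (1988), 129--135.

\bibitem[LMS86]{lms}
L.~G. Lewis, Jr., J.~P. May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[MP22]{mp}
C.~Malkiewich and K.~Ponto, \emph{Periodic points and topological restriction homology}, Int. Math. Res. Not. IMRN (2022); arXiv:1811.12871.

\bibitem[Seg71]{segal}
G.~B. Segal, \emph{Equivariant stable homotopy theory}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2, Gauthier-Villars, 1971, 59--63.

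\bibitem[SS26]{ss}
W.~L. Silva and R.~M. de Souza, \emph{Homotopy minimal periods for fiber maps on circle bundles over the circle}, arXiv:2607.02769, 2026.

\bibitem[tD75]{tomdieck}
T.~tom Dieck, \emph{Orbittypen und \"aquivariante Homologie II}, Arch. Math. (Basel) \textbf{26} (1975), 650--662.

\bibitem[Wil25]{williams}
L.~Williams, \emph{Comparing periodic point invariants for parameterized families of maps}, arXiv:2508.18339, 2025.

\end{thebibliography}

\end{document}
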